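# Efficient regression of exchangeable relational arrays with an unknown error distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trade flows, transfers between households and contacts between people are recorded as arrays indexed by pairs, or larger tuples, of actors. Errors in regressions of such arrays are dependent. Analysts either fit a latent variable model for them, or assume only exchangeability and correct the standard errors of least squares. This paper determines how precisely the slopes can be estimated under exchangeability alone. For arrays of any order and fixed designs in which no actor dominates, we find the efficiency bound. One estimator attains it for every exchangeable error distribution, with no condition on moments, densities, smoothness or latent dimension. When the Fisher information is finite, the bound is the same as if the error distribution were known, so a correctly specified latent variable model offers no asymptotic advantage. We show that this equality can fail when the information is infinite. We also construct confidence sets that are valid in finite samples and asymptotically no longer than the efficient Wald interval.

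## 1 Introduction

A relational array holds one measurement for each ordered pair of actors, possibly in several contexts. Examples are exports between countries by sector and loans between households. Arrays indexed by triples or larger groups arise in the same way. In the pairwise case the usual regression is

$$
y_{ij\rho}=\mu_\rho+\beta^Tx_{ij\rho}+\xi_{ij\rho}\qquad(i\ne j\le n;\ \rho\le R). \tag{1}
$$

Errors that share an actor are dependent. A common assumption is that they are exchangeable, meaning that relabelling the actors does not change their distribution.

Two lines of work address this dependence. The first specifies it, for example through additive and multiplicative latent effects (Hoff, 2005). This can give large gains. Sbai Sassi (2023), building on the panel method of Bai (2009), estimates dyadic slopes at rate $n$ under interactive effects, whereas least squares typically converges at rate $n^{1/2}$. These guarantees depend on the assumed latent structure.

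The second line leaves the dependence unspecified and corrects the standard errors of least squares (Fafchamps and Gubert, 2007; Aronow et al., 2015; Tabord-Meehan, 2019). Davezies et al. (2021) and Menzel (2021) give the limit theory, which can be non-Gaussian. Shi and Ding (2024) study permutation tests. Guo et al. (2026) give a test that is valid in finite samples under separate exchangeability, with a power guarantee for coefficients of larger order than $n^{-1/2}$.

Marrs, Fosdick and McCormick (2023) connect the two lines. They show that exchangeability forces a covariance matrix with few parameters, and they recommend generalized least squares on that basis. Their theory concerns ordinary least squares. It leaves open how much precision exchangeability allows, and whether a correct latent variable model would give more. Graham (2020, §5.5) notes the difficulty of efficiency calculations for network data, whose likelihoods do not factor. For independent errors, the corresponding question was posed by Stein (1956) and answered by Beran (1974), Stone (1975) and Bickel (1982): slopes can be estimated as precisely as if the error density were known.

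In this work we prove the counterpart of that theorem for exchangeable arrays of any order. There is one Fisher information for actors, one for pairs, and so on, and together they determine the efficiency bound. The main step shows that differencing out all lower-order effects loses none of this information (Proposition 1). From this we build an estimator that attains the bound for every error distribution (Theorems 1 and 2), and confidence sets that are both valid in finite samples and efficient (Theorem 3). Proofs are in the supplementary material.

## 2 Inference in relational regression

### 2.1 Model

Fix an order $k\ge1$, a number of layers $R$ and a number of covariates $p$. A *cell* $(i_1,\dots,i_k;\rho)$ consists of $k$ distinct actors and a layer. An *array* is a real function on cells. For an injective map $\varphi$ of actors, $z\circ\varphi$ is the array whose entry at $(i_1,\dots,i_k;\rho)$ is the entry of $z$ at $(\varphi(i_1),\dots,\varphi(i_k);\rho)$.

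On the cells with actors in $[n]=\{1,\dots,n\}$ we observe

$$
y=\mu+X\beta+\xi .
$$

Here $\mu$ is unknown and constant within each layer, and $X$ is nonrandom. Model (1) is the case $k=2$.

Let $\mathcal P$ be the class of laws $P$ of arrays $\xi$ on infinitely many actors with two properties:

- $\xi\circ\pi$ has the same law as $\xi$ for every finite permutation $\pi$;
- subarrays on disjoint sets of actors are independent.

The layers may depend on each other in any way. Every infinite exchangeable array is a mixture of laws in $\mathcal P$ (Kallenberg, 2005, Ch. 7), so the results also apply to such arrays, conditionally on the mixing variable.

### 2.2 Levels of the design

Let $[n]_r$ be the set of $r$-tuples of distinct actors in $[n]$. A tuple $b\in[n]_r$ can appear in a cell in $d_r=Rk!/(k-r)!$ *roles*, where a role specifies the position of each $b_l$ and the layer. For $v\in\mathbb R^{d_r}$, let $L_bv$ be the array equal to $v_j$ on cells where $b$ has role $j$, and zero on cells that do not contain all of $b$. For $k=2$ and $R=1$, adding $L_{(i)}v$ shifts row $i$ and column $i$, and adding $L_{(i,j)}v$ shifts the two entries of one dyad. For the empty tuple, $L_bv$ is constant within layers.

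A family $(a_b)_{b\in[n]_r}$ is *harmonic* if it sums to zero over any one entry of $b$ with the others fixed. It is *symmetric* if $L_ba_b$ does not depend on the order of $b$. Write $\sum^*$ for $\sum_{r=1}^k(r!)^{-1}\sum_{b\in[n]_r}$. Inside this sum, $r$ is the length of $b$ and is called its *level*. Every design has a decomposition

$$
X=X_0+\textstyle\sum^*L_bX_b , \tag{2}
$$

where $X_0$ is constant within layers and the $d_r\times p$ matrices $X_b$ are symmetric and harmonic. To obtain it, split a function of $r$ actors into a harmonic part and functions that each omit one actor, and repeat from $r=k$ downwards. For $k=2$, this is the decomposition into a mean, sender and receiver effects, and an interaction.

**Condition 1.** There are invertible matrices $D_n$ such that $u_b=X_bD_n^{-1}$ satisfies:

- (A1) $C_{n,r}=(r!)^{-1}\sum_{b\in[n]_r}\operatorname{vec}(u_b)\operatorname{vec}(u_b)^T$ converges to a limit $C_r$ for each $r$, and $\sum^*u_b^Tu_b$ has a positive definite limit;
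- (A2) $\ell_n=\max_i\sum^*_{b\ni i}\|u_b\|^2\to0$.

The substantive requirement is (A2), which says that no actor has appreciable leverage. With $D_n^2=\sum^*X_b^TX_b$, (A1) always holds along subsequences. A covariate whose highest level is $r$ typically has scale $n^{r/2}$ in $D_n$. This is $n^{1/2}$ for an attribute of the sender and $n$ for the distance between two actors.

## 3 Information under exchangeability

### 3.1 Fisher information at each level

Let $\partial_v$ denote the derivative in the direction $L_{[r]}v$, where $[r]$ also stands for the tuple $(1,\dots,r)$. Adapting the variational definition of Huber (1964), set

$$
I_r(v)=\sup_f\,\{2E\,\partial_vf(\xi)-Ef(\xi)^2\}\in[0,\infty]. \tag{3}
$$

The supremum is over real trigonometric polynomials in finitely many cells.

By the Riesz theorem, $I_r(v)$ is finite exactly when there is a square integrable *score* $S(v)$ with $E\{S(v)f\}=E\,\partial_vf$ for all such $f$. In that case $I_r(v)=ES(v)^2$. The score is unique, because trigonometric polynomials are dense in $L^2(P)$. Thus $I_r$ is a quadratic form on the subspace $H_r=\{v:I_r(v)<\infty\}$. We write $S_b(v)$ for the score in the direction $L_bv$.

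Let $w_r$ be a random $d_r\times p$ matrix with $\operatorname{vec}(w_r)\sim N(0,C_r)$, and define

$$
\mathcal I(h)=\sum_{r=1}^kE\,I_r(w_rh),\qquad e^TVe=\max_h\{2e^Th-\mathcal I(h)\}. \tag{4}
$$

The form $\mathcal I$ is positive definite (Section S1). The matrix $V=V(P)$ is its inverse on the subspace where it is finite, extended by zero on the orthogonal complement. If all the $I_r$ are finite, we regard them as matrices, and

$$
V^{-1}=\lim_n\textstyle\sum^*u_b^TI_ru_b .
$$

### 3.2 Impact of differencing on the information

Let $\mathcal T_r$ be the space of finitely supported arrays $t$ with $\langle t,L_bv\rangle=0$ for all $v$ and all tuples $b$ of length less than $r$. For example, $\mathcal T_2$ contains the tetrad contrast $z_{12}-z_{14}-z_{32}+z_{34}$, which is familiar from fixed effect methods for networks (Graham, 2017).

By the Aldous–Hoover theorem (Kallenberg, 2005, Ch. 7), a law in $\mathcal P$ can be generated from independent uniform variables $U_A$ indexed by nonempty sets of actors. Each entry is a fixed function, depending on its layer, of the $U_A$ for the subsets $A$ of its actors.

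**Proposition 1.** *Let $P\in\mathcal P$.*

*(a) The supremum in (3) is unchanged if $f$ is restricted to frequencies in $\mathcal T_r$.*

*(b) It is also unchanged if $f$ may depend on the variables $U_A$ with $|A|<r$.*

*(c) $I_k(v)$ is the expected Fisher information, for a shift by $v$, of the conditional law of the cells on actors $1,\dots,k$ given $(U_A)_{A\subsetneq[k]}$.*

So for dyadic data, an analyst who sees only tetrad contrasts has as much information per dyad as one who observes every actor's latent variable.

## 4 Adaptive estimator definition and evaluation

### 4.1 Adaptive estimator

**Preliminary estimator.** For a level $r$ and a role $j$, take the cell in which $(1,\dots,r)$ has role $j$ and the actors $2r+1,\dots,k+r$ fill the other positions. For $\omega\in\{0,1\}^r$, replace each actor $l\le r$ in this cell by $l+r\omega_l$. Let $t_{rj}\in\mathcal T_r$ put weight $(-1)^{\omega_1+\dots+\omega_r}$ on the resulting cell.

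Let $\psi(x)=(1+x^2)^{1/2}$, and let $E_\varphi$ average over injections of $[2k]$ into $[n]$. The preliminary estimator $\tilde\beta$ minimizes the convex function

$$
\gamma\mapsto\sum_{r,j}n^rE_\varphi\,\psi\{\langle t_{rj},(y-X\gamma)\circ\varphi\rangle\}. \tag{5}
$$

We write $-\Psi(y-X\gamma)$ for the gradient of (5) with respect to $D_n\gamma$.

**Score estimation.** We estimate the scores by maximizing a penalized sample version of (3). This is the score matching idea of Cox (1985) and Hyvärinen (2005). Put

$$
\kappa_n=n^{-1}+\ell_n+\sum_r\|C_{n,r}-C_r\|,
$$

and choose integers $m=m_n\to\infty$ with $m^c\kappa_n\to0$ for every $c$. For instance, $m$ may grow like $\log(1/\kappa_n)$.

For each $r$, list all rational elements of $\mathcal T_r$, allowing repetitions, so that the $l$th involves only actors in $[l]$ and has $\ell^1$ norm at most $l$. Let $f(z)\in\mathbb R^{2m}$ collect $\cos\langle t,z\rangle$ and $\sin\langle t,z\rangle$ for the first $m$ of them. For an array $z$ on $[n]$, define:

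- $F_b(z)$, the average of $f(z\circ\varphi)$ over injections $\varphi:[m]\to[n]$ that send $(1,\dots,r)$ to $b$;
- $\hat M_r(z)$, the average of $F_bF_b^T$ over $b\in[n]_r$;
- $\hat G_r(z)$, the average over all injections of the Jacobian of $v\mapsto f(z\circ\varphi+L_{[r]}v)$ at zero.

Then set

$$
\hat W_r=(\hat M_r+m^{-1}\mathrm{Id})^{-1}\hat G_r,\qquad
\hat A=\textstyle\sum^*u_b^T\hat W_r^T\hat G_ru_b,\qquad
T(z)=\hat A^{-1}\sum^*u_b^T\hat W_r^TF_b ,
$$

with $\hat A^{-1}$ read as zero if $\hat A$ is singular. The adaptive estimator and its variance estimator are

$$
\hat\beta=\tilde\beta+D_n^{-1}T(y-X\tilde\beta),\qquad \hat V=\hat A(y-X\tilde\beta)^{-1}.
$$

**Theorem 1.** *Under Condition 1, for every $P\in\mathcal P$,*

$$
D_n(\hat\beta-\beta)\to_dN(0,V),\qquad\hat V\to_pV .
$$

The limit is Gaussian even for degenerate arrays, where least squares can have a non-Gaussian limit. The estimator is equivariant: adding $\mu'+X\gamma$ to $y$ adds $\gamma$ to $\hat\beta$. A Monte Carlo version needs only polynomially many operations (Section S3.2).

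### 4.2 Comparison with a known error distribution

Fix $(\mu_0,\beta_0)$, and let $P_{n,h}$ be the law of $y$ when

$$
\beta=\beta_0+D_n^{-1}h,\qquad\mu=\mu_0-X_0D_n^{-1}h .
$$

Let $\lambda$ be a bounded, continuous, nonnegative and symmetric loss with convex sublevel sets. The local maximum risk of a sequence of estimators $\beta^*$ is

$$
\mathcal R(\beta^*,P)=\lim_{c\to\infty}\liminf_n\sup_{|h|\le c}E_{n,h}\,\lambda\{D_n(\beta^*-\beta)\}.
$$

Put $\mathcal B(P)=E\lambda(Z)$ for $Z\sim N\{0,V(P)\}$. By Theorem 1 and equivariance, $\mathcal R(\hat\beta,P)=\mathcal B(P)$ for every $P$.

Let $P^\tau$ be the law of $\xi+\tau\sum_BL_BZ_B$. Here $B$ ranges over sets of between one and $k$ actors, listed in increasing order, and the $Z_B$ are independent standard normal vectors, independent of $\xi$.

**Theorem 2.** *Assume Condition 1.*

*(a) Suppose every column of every $X_b$ lies in $H_r$, as holds when all the $I_r$ are finite. Then $\mathcal I=V^{-1}$ is finite and*

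$$
\log\frac{dP_{n,h}}{dP_{n,0}}=h^TZ_n-\tfrac12h^T\mathcal Ih+o_p(1),\qquad Z_n\to_dN(0,\mathcal I),
$$

*under $P_{n,0}$. Every estimator, including one that uses $P$, satisfies $\mathcal R(\beta^*,P)\ge\mathcal B(P)$.*

*(b) For every $P\in\mathcal P$ and $\tau>0$, part (a) applies to $P^\tau$, and $V(P^\tau)\to V(P)$ as $\tau\to0$. Hence every estimator satisfies*

$$
\liminf_{\tau\to0}\mathcal R(\beta^*,P^\tau)\ge\mathcal B(P),
$$

*and $\hat\beta$ attains equality.*

Part (a) says that adaptation is complete under finite information. If the design has no components below level $k$, only $I_k$ needs to be finite.

If a lower level has infinite information, knowledge of $P$ can help. With independent normal errors, for example, least squares extracts information from the sender effects of a dyadic covariate. Part (b) shows that such a gain disappears under arbitrarily small random effects. The next result shows that no estimator obtains it at all laws.

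Take $k=R=2$ and $p=1$. The covariate is zero in layer 2. In layer 1 it is bounded and equals $c_i+\tilde x_{ij}$, where $\sum_ic_i=0$ and $\tilde x$ is a symmetric matrix with zero row sums. Assume $n^{-1}\sum c_i^2\to1$ and $n^{-2}\sum\tilde x_{ij}^2\to1$. For $g\in L^2[0,1]$, let

$$
\xi_{ij1}=g(U_i)+\epsilon_{ij},\qquad\xi_{ij2}=\eta_{ij}U_i ,
$$

with independent uniform $U_i$, standard normal $\epsilon_{ij}$ and fair signs $\eta_{ij}$. Here $D_n=n$ and $V=1$.

**Proposition 2.** *If $g$ is known, there is an equivariant estimator with $n(\beta^*-\beta)\to_dN(0,1/2)$. For every sequence of estimators that does not depend on $g$, there is a $g$ for which, at $\mu=0$,*

$$
\limsup_n\sup_{|\beta|\le1}E\lambda\{n(\beta^*-\beta)\}\ge E\lambda(Z),\qquad Z\sim N(0,1).
$$

### 4.3 Finite-sample confidence sets

Fix $e\in\mathbb R^p$ and consider $\theta=e^TD_n\beta$. When $D_n$ is diagonal, this covers each rescaled coefficient, with the others as nuisance parameters.

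For a statistic $Q$, let $p_Q(z)$ be the fraction of permutations $\pi$ of $[n]$ with $|Q(z\circ\pi)|\ge|Q(z)|$. Following the two-stage device of Berger and Boos (1994), define

$$
\mathcal C=\{e^TD_n\gamma:\ p_\Psi(y-X\gamma)>\alpha/m,\ \ p_{e^TT}(y-X\gamma)>\alpha-\alpha/m\}.
$$

**Theorem 3.** *(a) Let $n\ge\max(m,2k)$ and $m\ge k$. For every design, and every error array on $[n]$ whose law is invariant under permutations of $[n]$,*

$$
\operatorname{pr}(\theta\in\mathcal C)\ge1-\alpha .
$$

*(b) Under Condition 1, for every $P\in\mathcal P$ and $\varepsilon>0$, with probability tending to one $\mathcal C$ lies in the interval*

$$
e^TD_n\hat\beta\pm\{z_{\alpha/2}(e^TVe)^{1/2}+\varepsilon\},
$$

*where $z_{\alpha/2}$ is the upper $\alpha/2$ standard normal quantile.*

## 5 Efficiency in the bilinear mixed effects model

Marrs et al. (2023) simulate from the model of Hoff (2005),

$$
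\xi_{ij}=a_i+b_j+z_i^Tz_j+\gamma_{(ij)}+\epsilon_{ij},
$$

with normal components, $\operatorname{var}(a_i,b_i)=\Sigma_{ab}$ and $z_i\sim N_2(0,\sigma_z^2\mathrm{Id})$.

Shifting row and column 1 amounts to shifting $(a_1,b_1)$, which the infinite array determines. Hence $I_1=\Sigma_{ab}^{-1}$. Proposition 1(c) gives $I_2=(\sigma_\epsilon^2\mathrm{Id}+\sigma_\gamma^211^T)^{-1}$. Both are finite, so $\hat\beta$ is efficient even among estimators that know the model and all its variance parameters.

Two of their covariates are symmetric functions of actor attributes, namely joint membership of a class and an absolute difference. Least squares estimates these coefficients at rate $n^{1/2}$, while $\hat\beta$ estimates them at rate $n$.

Generalized least squares with the true covariance matrix also has rate $n$, but it treats $z_i^Tz_j$ as noise. That covariance matrix acts on level 2 as $\sigma_\epsilon^2\mathrm{Id}+(\sigma_\gamma^2+2\sigma_z^4)11^T$, and has eigenvalues of order $n$ on level 1. For these two coefficients its variance therefore exceeds the bound by the factor

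$$
\frac{\sigma_\epsilon^2+2\sigma_\gamma^2+4\sigma_z^4}{\sigma_\epsilon^2+2\sigma_\gamma^2}.
$$

This factor is about $1.5$ at their parameter values, and it is unbounded as $\sigma_z$ grows.

## 6 Discussion

Under finite information, exchangeability alone gives all the asymptotic precision of a correct latent variable model. Section S7 extends the results to multiway arrays with unequal dimensions.

There are three limitations. First, as in Marrs et al. (2023), the error law does not depend on the covariates. A model that restricts only the conditional mean poses a different efficiency problem. Second, the efficiency statements hold for each fixed $P$, as in Stone's theorem, although the coverage in Theorem 3(a) is uniform. Third, the trigonometric features were chosen for the proofs, and we have not studied which features work best in small samples.

---

# Supplementary material

## S1 Notation and proof preliminaries

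Constants $C$ and $c>0$ do not depend on $n$ or $m$. We write $(n)_r=|[n]_r|$ and $\delta(h)=XD_n^{-1}h$, and assume $n\ge2k$. Inequalities between matrices are in the positive semidefinite order.

For $f=\sin(\varepsilon\langle t_{rj},\xi\rangle)$ we have $E\partial_vf=\varepsilon v_jE\cos(\varepsilon\langle t_{rj},\xi\rangle)$. This is nonzero for small $\varepsilon$ if $v_j\ne0$. Hence $I_r(v)>0$ for $v\neq0$, and $\mathcal I$ is positive definite by (A1).

**Lemma S1.** *Let $(a_b)_{b\in[n]_r}$ and $(a'_c)_{c\in[n]_s}$ be harmonic families of vectors.*

*(a) Suppose the matrices $K(b,c)$ are unchanged when one permutation is applied to both $b$ and $c$. Then $\sum_{b,c}a_b^TK(b,c)a'_c$ is zero if $r\ne s$. If $r=s$, it equals*

$$
\sum_b\sum_{c\sim b}a_b^T\Big\{\sum_{J\subset[r]}(-1)^{|J|}K(b,c^J)\Big\}a'_c .
$$

*Here $c\sim b$ ranges over the reorderings of $b$, and $c^J$ is $c$ with the entries in positions $J$ replaced by new actors.*

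*(b) If random vectors $Y_b$ have second moments $EY_bY_c^T$ with this invariance, then*

$$
E\Big(\sum_ba_b^TY_b\Big)^2\le2^rr!\sum_bE(a_b^TY_b)^2 .
$$

*Proof.* The matrix $K(b,c)$ depends only on the matching $\Gamma(b,c)=\{(l,l'):b_l=c_{l'}\}$. By Möbius inversion,

$$
K(b,c)=\sum_{\Gamma\subset\Gamma(b,c)}\hat K(\Gamma),\qquad
\hat K(\Gamma)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}K(\Gamma').
$$

Fix $\Gamma$ and sum over the pairs with $\Gamma(b,c)\supset\Gamma$. If $\Gamma$ leaves an entry of $b$ or $c$ unmatched, the sum over that entry vanishes. Only perfect matchings remain, which proves (a).

For (b), let $M=EY_bY_b^T$. By the Cauchy–Schwarz inequality, each term in (a) is at most $(a_b^TMa_b+a_c^TMa_c)/2$ in absolute value. ∎

We use two further bounds. First, let $|Y_a|\le1$, and attach to each $Y_a$ a set $A_a$ of at most $N$ actors. Suppose that variables with disjoint sets are independent. Counting overlapping pairs gives

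$$
\operatorname{var}\Big(\sum_a q_aY_a\Big)\le N\sum_a|q_a|\ \max_i\sum_{a:\,i\in A_a}|q_a| . \tag{S1}
$$

Second, let $t\in\mathcal T_r$ involve only actors in $[m]$, with $\|t\|_1\le m$. Let $\delta$ equal $\sum^*L_bv_b$ plus layer constants, where $(v_b)$ is symmetric. Then

$$
E_\varphi\langle t,\delta\circ\varphi\rangle^2\le Cm^2n^{-r}\textstyle\sum^*|v_b|^2 . \tag{S2}
$$

Indeed, the levels below $r$ drop out. The level $s$ part of $\delta$ has mean square over cells at most $Cn^{-s}\sum^*|v_b|^2$, and $\varphi$ sends each cell to a uniformly distributed cell in its layer.

## S2 Proof of Proposition 1

The argument for (a) is an iterated Cauchy–Schwarz argument of the kind used for box norms (Gowers, 2007). We take it one actor at a time, so that only second moments of the score are needed.

**(a)** If the restricted supremum is infinite, there is nothing to prove. Otherwise put $e_t=\exp(\mathrm i\langle t,\xi\rangle)$ and $\theta_t=\langle t,L_{[r]}v\rangle$. By the Riesz theorem, the $L^2$ closure of the real polynomials with frequencies in $\mathcal T_r$ contains a unique $S$ such that

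$$
E\{(\mathrm i\theta_t-S)e_t\}=0\qquad(t\in\mathcal T_r). \tag{S3}
$$

The restricted supremum equals $ES^2$. By uniqueness, $S$ is invariant under finite permutations that fix $1,\dots,r$. It suffices to prove (S3) for every finitely supported $t$.

Call $t$ *good* if the identity in (S3) holds at $t+s$ for every $s\in\mathcal T_r$. Elements of $\mathcal T_r$ are good. Fix $l\le r$, and let a superscript $a$ denote the effect of exchanging actors $l$ and $a$.

*Claim.* If $t-t^a$ is good for some actor $a>r$ not involved in $t$, then $t$ is good.

By symmetry, $t-t^a$ is then good for every such $a$. Fix $s\in\mathcal T_r$ and put $\Delta=(\mathrm i\theta_{t+s}-S)e_{t+s}$. For $a>r$ involved in neither $t$ nor $s$,

$$
\Delta^a=(\mathrm i\theta_{t+s}-S^a)\,e_{t^a+s^a}.
$$

By its invariance, $S$ is an $L^2$ limit of polynomials whose frequencies lie in $\mathcal T_r$ and avoid $a$. So $S^a$ is an $L^2$ limit of polynomials whose frequencies $s'$ lie in $\mathcal T_r$ and avoid $l$. Therefore $E(\Delta\overline{\Delta^a})$ is a limit of linear combinations of the quantities

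$$
E\{(\mathrm i\theta_{t+s}-S)e_{t'}\},\qquad t'=(t-t^a)+(s-s^a-s').
$$

None of $t^a,s^a,s'$ involves $l$, so $\theta_{t'}=\theta_{t+s}$. Since $t-t^a$ is good, each of these quantities vanishes. Thus $E(\Delta\overline{\Delta^a})=0$.

For two such actors $a\ne a'$, the pair $(\Delta^a,\Delta^{a'})$ has the same law as $(\Delta,\Delta^{a'})$. The $\Delta^a$ therefore form an infinite orthogonal family with a common mean and a common norm. Their averages tend to zero in $L^2$, so $E\Delta=0$. This proves the claim.

Now start from any $t$ and apply $t\mapsto t-t^a$ for $l=1,\dots,r$, with a new actor $a_l$ each time. A tuple of length less than $r$ misses one of the $r$ disjoint pairs $\{l,a_l\}$. The $r$ exchanges commute, so the result is orthogonal to every $L_bv$ with $b$ of length less than $r$. It therefore lies in $\mathcal T_r$ and is good. Applying the claim $r$ times shows that $t$ is good.

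**(b)** For each $s<r$, append a layer whose entry at $(i_1,\dots,i_k)$ is $U_{\{i_1,\dots,i_s\}}$, and extend $v$ by zeros. The enlarged array is exchangeable. Each new layer is a sum of arrays $L_bv'$ of level below $r$, so the frequencies in $\mathcal T_r$ annihilate it. The restricted suprema for the original and enlarged arrays are thus equal, and (a) applies to both.

**(c)** Let $U=(U_A)_{A\subsetneq[k]}$, and let $J(U)$ be the conditional Fisher information. Conditioning on all $U_A$ with $A\ne[k]$ fixes every cell outside the block on $[k]$. Hence $I_k(v)\le EJ(U)$.

Conversely, suppose $I_k(v)<\infty$, and let $S$ be the score of the enlarged array in (b). For a trigonometric polynomial $f$ of the block, the score identity applies to $f$ times any trigonometric polynomial of $U$. Hence $E(\partial_vf-Sf\mid U)=0$ almost surely, simultaneously for a countable dense family of such $f$. It follows that $J(U)\le E(S^2\mid U)$, and so $EJ(U)\le I_k(v)$. ∎

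## S3 Proof of Theorem 1

### S3.1 Lemmas in support of Theorem 1

The four lemmas give, in order, a central limit theorem for scores, the rate of the preliminary estimator, an approximation of the efficient score, and a linear expansion of $T$.

**Lemma S2.** *Let $v_b\in H_r$ be symmetric families such that $\sum^*|v_b|^2$ is bounded, $\max_i\sum^*_{b\ni i}|v_b|^2\to0$ and $\sum^*I_r(v_b)\to\sigma^2$. Then $\sum^*S_b(v_b)\to_dN(0,\sigma^2)$.*

*Proof.* By symmetry, the sum has one term $Y_B=S_b(v_b)$ for each set $B$ of between one and $k$ actors. The score $S_b$ is invariant under permutations fixing $b$. It is therefore an $L^2$ limit of polynomials that involve only $B$ and actors from any prescribed infinite set. In particular, the scores of disjoint sets are independent.

Order the sets by size. If $B'$ precedes $B$, then $B\not\subset B'$. Taking the prescribed set to be $\{n+1,n+2,\dots\}$ shows that $Y_{B'}$ is measurable with respect to the cells that do not contain all of $B$. Polynomials in those cells have derivative zero in the direction $L_bv_b$, so they are orthogonal to $Y_B$. The $Y_B$ are thus martingale differences.

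Write $S_b(v)=v^TS_b$. The vectors $S_b$ are square integrable and identically distributed within each level. Since $\max|v_b|\to0$, the Lindeberg condition holds. Truncating $S_bS_b^T$ and applying (S1) gives $\sum_BY_B^2\to_p\sigma^2$. These two properties imply the conclusion by the martingale central limit theorem (McLeish, 1974). ∎

**Lemma S3.** *(a) $E|\Psi(\xi)|^2\le C$ for every array on $[n]$ with a permutation invariant law, where $C$ does not depend on that law.*

*(b) For $P\in\mathcal P$, with probability tending to one,*

$$
|\Psi\{\xi+\delta(h)\}-\Psi(\xi)|\ge c\min(|h|,\ell_n^{-1/2})\qquad\text{for all }h .
$$

*Consequently $D_n(\tilde\beta-\beta)=O_p(1)$.*

*Proof.* Define $\chi=\chi_{rj}(\varphi)\in\mathbb R^p$ by $\chi^Th=\langle t_{rj},\delta(h)\circ\varphi\rangle$. Then

$$
\Psi(z)=\sum_{r,j}n^rE_\varphi\,\chi\,\psi'(\langle t_{rj},z\circ\varphi\rangle).
$$

By (2), $\chi$ is a sum of boundedly many terms $u_{\varphi(c)}^Tq_c$. Here $c\in[2k]_s$ with $s\ge r$, and the $q_c$ are fixed vectors. Such a term contributes $\{n^r/(n)_s\}\sum_{b\in[n]_s}u_b^Tq_cY_b$ to $\Psi(\xi)$, where

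$$
Y_b=E_\varphi\{\psi'(\langle t_{rj},\xi\circ\varphi\rangle)\mid\varphi(c)=b\},\qquad|Y_b|\le1 .
$$

Lemma S1(b) now gives (a).

The Jacobian of $h\mapsto\Psi\{\xi+\delta(h)\}$ is

$$
J(h)=\sum_{r,j}n^rE_\varphi\,\chi\chi^T\psi''(\langle t_{rj},\xi\circ\varphi\rangle+\chi^Th)\ge0 .
$$

We have $|\chi|\le C\ell_n^{1/2}$ and $|(\log\psi'')'|\le3/2$. Hence $J(h)\ge cJ(0)$ for $|h|\le\ell_n^{-1/2}$. Also $n^rE_\varphi|\chi|^2\le C$, and the maps $\varphi$ whose range contains a given actor contribute at most $C(\ell_n+n^{-1})$ to this quantity. So (S1) gives $J(0)=EJ(0)+o_p(1)$.

The level $r$ part of $\chi^T$ is the signed sum over $\omega\in\{0,1\}^r$ of row $j$ of $u_{\varphi(b_\omega)}$, where $b_\omega=(l+r\omega_l)_{l\le r}$. For $\omega\ne\omega'$, the probability that $\varphi(b_\omega)=b$ and $\varphi(b_{\omega'})=c$ is $O(n^{-r-1})$. By Lemma S1(a), the cross terms therefore contribute $O(n^{-1})$ to $n^rE_\varphi\chi\chi^T$. The higher levels of $\chi$ have mean square $O(n^{-r-1})$. Thus

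$$
\sum_jn^rE_\varphi\chi\chi^T=2^r\sum_{b\in[n]_r}u_b^Tu_b+o(1).
$$

Since $\psi''>0$, (A1) gives $J(0)\ge c\,\mathrm{Id}$ with probability tending to one. Integrating $J$ along rays proves (b).

The last display also shows that (5) is strictly convex and coercive for large $n$. Its unique minimizer solves $\Psi(y-X\tilde\beta)=0$, so (a) and (b) give the rate. ∎

Let $M_r=E\hat M_r(\xi)$ and $G_r=E\hat G_r(\xi)$, and define

$$
W_r=(M_r+m^{-1}\mathrm{Id})^{-1}G_r,\qquad
A_n=\textstyle\sum^*u_b^TW_r^TG_ru_b,\qquad
\zeta_n=A_n^{-1}\sum^*u_b^TW_r^TF_b(\xi).
$$

Let $\Pi_r$ be the orthogonal projection onto $H_r$. Reordering a tuple permutes its roles and preserves $H_r$. Hence $\Pi_r$ maps symmetric families to symmetric families.

**Lemma S4.** *We have $A_n^{-1}\to V$. For $e\in\mathbb R^p$, put $h=Ve$ and $v_b=\Pi_ru_bh$. Then*

$$
e^T\zeta_n-\textstyle\sum^*S_b(v_b)\to0\ \text{ in }L^2,\qquad\sum^*I_r(v_b)\to e^TVe .
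$$

*Proof.* For each $m$, define a matrix $I_r^{(m)}$ by

$$
v^TI_r^{(m)}v=\max_a\{2a^TG_rv-E(a^Tf)^2-|a|^2/m\},\qquad f=f(\xi).
$$

It does not depend on $n$. Rational frequencies are dense in $\mathcal T_r$, so by Proposition 1(a) this quantity increases to $I_r(v)$ as $m\to\infty$. Consequently the matrices $A^{(m)}=\sum_rE\,w_r^TI_r^{(m)}w_r$ increase to $\mathcal I$ as quadratic forms. By compactness of the unit sphere, they are eventually invertible. Moreover,

$$
(A^{(m)})^{-1}\downarrow V. \tag{S4}
$$

To see this, note that $e^T(A^{(m)})^{-1}e\ge e^TVe$ by (4). Conversely, any cluster point $h'$ of the bounded sequence $(A^{(m)})^{-1}e$ satisfies $2e^Th'-\mathcal I(h')\ge\lim e^T(A^{(m)})^{-1}e$.

Jensen's inequality gives $M_r\le Eff^T$. So $W_r^TG_r\ge I_r^{(m_0)}$ for each fixed $m_0$ and all large $n$. With (A1) and (S4), this shows that $A_n$ is eventually invertible and

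$$
\limsup_ne^TA_n^{-1}e\le e^TVe. \tag{S5}
$$

Put $a_b=W_ru_bA_n^{-1}e$, so that $e^T\zeta_n=\sum^*a_b^TF_b$. By construction,

$$
\textstyle\sum^*a_b^T(M_r+m^{-1}\mathrm{Id})a_b=e^TA_n^{-1}e,\qquad\sum^*a_b^TG_ru_bh=e^Th .
$$

The vector $h=Ve$ satisfies $\mathcal I(h)=e^Th=e^TVe<\infty$, so $w_rh\in H_r$ almost surely. It follows from (A1) that

$$
\textstyle\sum^*I_r(v_b)\to e^TVe,\qquad\sum^*|u_bh-v_b|^2=O(\kappa_n).
$$

The score identity gives $E\{F_bS_b(v_b)\}=G_rv_b$. Since $\sum^*|a_b|^2\le Cm$ and $\|G_r\|\le Cm^{3/2}$,

$$
\textstyle\sum^*E\{a_b^TF_b\,S_b(v_b)\}=e^TVe+O(m^2\kappa_n^{1/2}).
$$

Expanding the square therefore yields

$$
0\le\textstyle\sum^*E\{a_b^TF_b-S_b(v_b)\}^2\le e^TA_n^{-1}e-e^TVe+o(1).
$$

By (S5), the right side tends to zero, and so $A_n^{-1}\to V$. Finally, apply Lemma S1(b) at each level to the vectors $(F_b,S_b)$, with the harmonic weights $(a_b,-v_b)$. ∎

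**Lemma S5.** *Let $(u'_b)$ be symmetric harmonic families of $d_r\times p$ matrices with $\sum^*\|u'_b\|^2\le C$. Let $z_h$ equal $\xi+\sum^*L_bu'_bh$ plus any layer constants. Then, uniformly in $|h|\le m$,*

$$
\hat A(z_h)=A_n+o_p(1),\qquad
T(z_h)=\zeta_n+A_n^{-1}\textstyle\sum^*u_b^TW_r^TG_ru'_bh+o_p(1).
$$

*The bounds in probability are the same for all such nonrandom $(u'_b)$.*

*Proof.* Write $\approx$ for equality up to $O_p(m^C\kappa_n^{1/4})$, uniformly in $|h|\le m$. Such an error is $o_p(1)$ even after multiplication by a power of $m$.

Let $a_b$ be one entry of $u_b$, and let $a_\varphi$ be its value at $b=(\varphi(1),\dots,\varphi(r))$. Consider one coordinate $g(\langle t,\cdot\rangle)$ of $f$, where $g$ is the sine or the cosine, and for the moment let $F_b$ denote the corresponding coordinate. Put $\delta=z_h-\xi$ and $q_\varphi=(n)_ra_\varphi\langle t,\delta\circ\varphi\rangle$. Taylor's theorem, (S2) and $|a_b|\le C\ell_n^{1/2}$ give

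$$
\sum_ba_b\{F_b(z_h)-F_b(\xi)\}=E_\varphi\,q_\varphi\,g'(\langle t,\xi\circ\varphi\rangle)+O(m^2\ell_n^{1/2}|h|^2). \tag{S6}
$$

The first term on the right is linear in $h$, so it suffices to study it when $h$ is a coordinate vector.

*Variance.* We have $E_\varphi a_\varphi^2\le Cn^{-r}$. The maps whose range contains a given actor contribute at most $Cn^{-r}(\ell_n+m/n)$ to this mean. By the Cauchy–Schwarz inequality and (S2), $E_\varphi|q_\varphi|\le Cm$, and those maps contribute at most $Cm(\ell_n+m/n)^{1/2}$. By (S1), the variance of the first term is $O(m^4\kappa_n^{1/2})$.

*Mean.* The mean is $Eg'(\langle t,\xi\rangle)\,E_\varphi q_\varphi$, and

$$
E_\varphi q_\varphi=\sum_s\frac1{s!}\sum_{b\in[n]_r}\sum_{c\in[n]_s}a_bK(b,c)u'_ch,
$$

where $K(b,c)v$ is the average of $\langle t,(L_cv)\circ\varphi\rangle$ over the maps sending $(1,\dots,r)$ to $b$. By Lemma S1(a), only $s=r$ contributes. If $c$ contains an actor outside $b$, then $K(b,c)=O(m^2/n)$. If $c\sim b$, symmetry gives $K(b,c)u'_ch=\langle t,L_{[r]}u'_bh\rangle$. Hence

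$$
E_\varphi q_\varphi=\sum_ba_b\langle t,L_{[r]}u'_bh\rangle+O(m^2/n).
$$

The row of $G_r$ for this coordinate is $v\mapsto\langle t,L_{[r]}v\rangle Eg'(\langle t,\xi\rangle)$. Returning to vector notation, we have proved

$$
\sum_ba_bF_b(z_h)\approx\sum_ba_bF_b(\xi)+\sum_ba_bG_ru'_bh. \tag{S7}
$$

By Lemma S1(b), the first sum on the right is $O_p(m^{1/2})$.

The entries of $\hat M_r(\xi)$ and $\hat G_r(\xi)$ are permutation invariant averages of functions that involve at most $2m$ actors and are bounded by $m$. So (S1) gives $\hat M_r(\xi)\approx M_r$ and $\hat G_r(\xi)\approx G_r$. By (S2), replacing $\xi$ by $z_h$ changes them by $O(m^Cn^{-1/2})$.

The ridge inverses have norm at most $m$. Therefore $\hat W_r(z_h)\approx W_r$ and $\hat A(z_h)\approx A_n$. Since $A_n^{-1}$ is bounded by Lemma S4, combining these facts with (S7) proves the lemma. ∎

### S3.2 Proof of Theorem 1

By Lemma S3, $h=D_n(\beta-\tilde\beta)$ is $O_p(1)$. The residual array $y-X\tilde\beta$ is $z_h$ with $u'_b=u_b$. Lemma S5 gives

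$$
D_n(\hat\beta-\beta)=-h+\zeta_n+h+o_p(1)=\zeta_n+o_p(1), \tag{S8}
$$

and also $\hat V=A_n^{-1}+o_p(1)$. Lemmas S4 and S2 give $e^T\zeta_n\to_dN(0,e^TVe)$ for every $e$, and $A_n^{-1}\to V$. ∎

For computation, replace each $F_b$ and $\hat G_r$ by an average over $n$ independently sampled injections. Given the data, the sampling errors are independent and centred. They change $\sum_ba_bF_b$, $\hat M_r$ and $\hat G_r$ by $O_p(m^Cn^{-1/2})$, so (S8) still holds. The correction step then takes $O(n^{k+1}m^C)$ operations. The convex criterion (5) has $O(n^{2k})$ terms.

## S4 Proof of Theorem 2

**(a)** Take $\mu_0=0$ and $\beta_0=0$ without loss of generality. The assumption and (A1) imply that $w_rh\in H_r$ almost surely for every $h$, so $\mathcal I$ is finite. Fix $h$, and put

$$
\delta=\textstyle\sum^*L_bu_bh,\qquad\Delta=\sum^*S_b(u_bh),\qquad J=h^T\mathcal Ih .
$$

Then $P_{n,sh}$ is the law of $\xi+s\delta$. For every bounded measurable function $g$ of the array on $[n]$,

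$$
Eg(\xi+s\delta)-Eg(\xi)=\int_0^sE\{g(\xi+s'\delta)\Delta\}\,ds'. \tag{S9}
$$

Indeed, both sides are integrals of $g$ against finite signed measures, and the score identity shows that these measures have the same Fourier transform.

Let $Z_n=\mathcal ID_n\hat\beta$ and $\Lambda=h^TZ_n$, regarded as functions of the data. Theorem 1 gives $Z_n\to_dN(0,\mathcal I)$. Equivariance gives $\Lambda(\xi+s\delta)=\Lambda(\xi)+sJ$. By (S8) and Lemma S4 with $e=\mathcal Ih$, we have $\Lambda(\xi)-\Delta\to_p0$.

For an event $B\subset\{|\Lambda|\le N\}$, let

$$
g_s=1_B\exp\{(1-s)\Lambda-(1-s^2)J/2\}\qquad(0\le s\le1).
$$

Then $dg_s/ds=g_s(sJ-\Lambda)$. By (S9) and Fubini's theorem,

$$
Eg_1(\xi+\delta)-Eg_0(\xi)=\int_0^1E\big[g_s(\xi+s\delta)\{\Delta-\Lambda(\xi)\}\big]\,ds .
$$

Consequently,

$$
\Big|P_{n,h}(B)-\int_Be^{\Lambda-J/2}\,dP_{n,0}\Big|\le e^NE\big[\,|\Delta-\Lambda(\xi)|\,1\{|\Lambda(\xi)|\le N+J\}\big].
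$$

The right side does not depend on $B$. It tends to zero because $\Delta$ is bounded in $L^2$. Since $\Lambda$ is tight, $dP_{n,h}/dP_{n,0}=e^{\Lambda-J/2}+o_p(1)$, which is the stated expansion.

The Hájek–Le Cam theorem states that, under such an expansion, the local maximum risk of any estimator is at least the expected loss of $N(0,\mathcal I^{-1})$ (van der Vaart and Wellner, 1996, Theorem 3.11.5). This proves (a).

**(b)** The law $P^\tau$ belongs to $\mathcal P$. Gaussian integration by parts gives $E\partial_vf=\tau^{-1}E(f\,v^TZ_{[r]})$ under $P^\tau$. So its information is at most $|v|^2/\tau^2$, and (a) applies.

Averaging a trigonometric polynomial over the added noise produces another trigonometric polynomial. This preserves the expected derivative and does not increase the second moment. The information of $P^\tau$ is therefore at most that of $P$, so $V(P^\tau)\ge V(P)$.

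In the other direction, (S4) gives $V(P^\tau)\le A^{(m)}(P^\tau)^{-1}$ for each large fixed $m$. The matrix $A^{(m)}$ is a continuous function of finitely many values of the characteristic function of the errors. Letting $\tau\to0$ and then $m\to\infty$ proves $V(P^\tau)\to V(P)$. The remaining statements follow from (a) and Theorem 1. ∎

## S5 Proof of Proposition 2

With probability tending to one, $U_i$ is half the range of row $i$ in layer 2, for every $i$. If $g$ is known, subtract $g(U_i)$ from layer 1 and apply least squares with an intercept. The centred covariate has sum of squares $2n^2+o(n^2)$, which gives the first claim.

For the second claim we randomize the nuisance function, in the spirit of Ritov and Bickel (1990). Let $n_l=8^l$, and set

$$
g(u)=\sum_{l\ge1}2^{-l}Z_{l,\lceil n_l^3u\rceil},
$$

where the $Z_{l,a}$ are independent standard normal variables. Almost surely $g\in L^2[0,1]$.

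Take $n=n_l$. With probability at least $1-1/n$, the integers $\lceil n^3U_i\rceil$ are distinct. Reveal all the $U_i$, all the $\eta_{ij}$, and all $Z_{l',a}$ with $l'\ne l$. On that event, what remains is a Gaussian linear model with independent sender effects of variance $4^{-l}$. Its information for $\beta$ is

$$
\sum\tilde x_{ij}^2+\frac{\sum c_i^2}{4^{-l}+(n-1)^{-1}}=n^2+o(n^2).
$$

Under a uniform prior on $[-1,1]$, the Bayes risk in this normal location problem tends to $E\lambda(Z)$.

Let $\mathcal R_l(g)$ be the maximum risk of the given estimator over $|\beta|\le1$ at $n=n_l$. We have shown that $\liminf_lE\mathcal R_l(g)\ge E\lambda(Z)$. The loss is bounded, so Fatou's lemma gives $E\limsup_l\mathcal R_l(g)\ge E\lambda(Z)$. Some $g$ therefore has the stated property. ∎

## S6 Proof of Theorem 3

**(a)** At $\gamma=\beta$, the array $y-X\gamma=\mu+\xi$ has a permutation invariant law. Each permutation $p$-value is then at most $a$ with probability at most $a$. A union bound gives the result.

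**(b)** *Localization.* Apply Lemma S3(a) to a uniformly permuted copy of a fixed array $z$. Markov's inequality shows that $p_\Psi(z)>\alpha/m$ implies $|\Psi(z)|^2\le Cm/\alpha$. By Lemma S3(b), with probability tending to one, every $\gamma$ retained in $\mathcal C$ has $h=D_n(\beta-\gamma)$ in the ball $|h|\le m$. Uniformly on this ball, Lemma S5 and (S8) give

$$
e^TT(y-X\gamma)=e^TD_n(\hat\beta-\gamma)+o_p(1). \tag{S10}
$$

*Permuted statistic.* Let $\pi$ be a uniform permutation independent of $\xi$. Given $\pi$, the array $\xi\circ\pi$ has the law of $\xi$, and $\delta(h)\circ\pi$ has coefficients $u'_b=u_{\pi(b)}$.

Since $E\|u_{\pi(b)}\|^2\le Cn^{-r}$, Lemma S1(b) gives

$$
\sum_ba_bu_{\pi(b)}=O_p(n^{-1/2}) \tag{S11}
$$

for every harmonic scalar family $(a_b)$ with bounded sum of squares. The term linear in $h$ in Lemma S5 is thus $O_p(m^Cn^{-1/2})$. Lemmas S5 and S4 now give, uniformly in $|h|\le m$,

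$$
e^TT\{(y-X\gamma)\circ\pi\}=\Delta^\pi+o_p(1),\qquad\Delta^\pi=\textstyle\sum^*S_b(v_{\pi^{-1}(b)}), \tag{S12}
$$

with $v_b$ as in Lemma S4.

*Permutation distribution.* Put $\sigma^2=e^TVe$, and let $\pi'$ be an independent copy of $\pi$. By the argument for (S11), the cross term between the two permuted families is negligible. Hence, for real $s$ and $s'$,

$$
\textstyle\sum^*I_r\big(sv_{\pi^{-1}(b)}+s'v_{\pi'^{-1}(b)}\big)\to_p(s^2+s'^2)\sigma^2 .
$$

Apply Lemma S2 conditionally on $(\pi,\pi')$, along subsequences on which this convergence is almost sure. It shows that $(\Delta^\pi,\Delta^{\pi'})$ converges to a pair of independent $N(0,\sigma^2)$ variables.

As in Hoeffding (1952), it follows that the conditional distribution function of $\Delta^\pi$ given $\xi$ converges in probability to that of $N(0,\sigma^2)$ at each continuity point. This is because its mean converges and its variance tends to zero.

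By (S12), with probability tending to one, every $\gamma$ in the ball with $|e^TT(y-X\gamma)|\ge z_{\alpha/2}\sigma+\varepsilon/2$ has a $p$-value below $\alpha-\alpha/m$. Together with (S10), this proves (b). ∎

## S7 Several kinds of actors

Suppose each position in a cell is reserved for one of $q$ kinds of actor, with $n_1,\dots,n_q$ actors of each kind. Exchangeability is required only within kinds. Two-way clustering with unequal dimensions is the case $k=q=2$.

A level is now a vector $r$ of counts, one for each kind. Read $r!$, $(n)_r$ and $n^r$ as products over kinds. Read $[m]$ as the first $m$ actors of each kind, and require all maps to preserve kinds. In $\kappa_n$ and in error terms, read $n$ as $\min_an_a$. Define $\mathcal T_r$ by orthogonality to $L_bv$ at every level $s$ for which the componentwise inequality $s\ge r$ fails.

The ordering of the levels enters the proofs in three places.

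1. In Proposition 1(a), a tuple with too few actors of some kind misses one of the exchanged pairs of that kind. Differencing therefore still leads into $\mathcal T_r$.
2. In (S2) and Lemma S3, only levels $s\ge r$ survive. For these, $n^{-s}\le n^{-r}$, with an extra factor $(\min_an_a)^{-1}$ when $s\ne r$.
3. In Lemma S1, a perfect matching that preserves kinds exists only when $r=s$.

The other steps are unchanged. Theorems 1–3 therefore hold as $\min_an_a\to\infty$, with no restriction on the ratios of the dimensions.
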